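# Splines are the only solutions of almost all inverse problems with generalized-TV regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unser, Fageot and Ward proved that the *extreme points* of the solution set of a generalized total-variation problem with $M$ measurements are $\mathrm L$-splines with at most $M$ knots. We prove that, for every admissible $\mathrm L$ and almost every measurement operator, *every* solution is a spline with at most $M-\dim\ker \mathrm L$ knots. For the usual data terms the solution is also *unique*. A single exceptional set serves all data and all constraint sets, convex or not. The same conclusion holds for every measurement operator after a generic, arbitrarily small reweighting of the total variation. It also holds for generalized sampling at prescribed positions with almost every aperture. We show that the exceptional set cannot be removed and that the knot bound is generically attained.

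## 1. Setting and previous results

Let $\mathrm L$ be a spline-admissible operator on $\mathbb R^d$ in the sense of [1]. It is shift-invariant, has a Green's function $\rho$ of polynomial growth, and has a null space $\mathcal N$ of finite dimension $N_0$. Let $X=\mathcal M_{\mathrm L}(\mathbb R^d)$ be its native space and $E=C_{\mathrm L}(\mathbb R^d)$ the predual. We work throughout with the following description of these spaces [1, Theorems 5 and 6]; see also [3, 14].

> **(H)** There is a linear map $\phi:X\to\mathbb R^{N_0}$ such that $f\mapsto(\mathrm Lf,\phi(f))$ is a bijection from $X$ onto $\mathcal M(\mathbb R^d)\times\mathbb R^{N_0}$. The space $E$ consists of the functionals $f\mapsto\int\eta\,d\mathrm Lf+a\cdot\phi(f)$ with $\eta\in C_0(\mathbb R^d)$ and $a\in\mathbb R^{N_0}$.

Put $R(f)=\|\mathrm Lf\|_{\mathcal M}$ and $\|f\|=R(f)+|\phi(f)|$. Then $E$ is a separable Banach space, $X=E'$, and $R$ is weak\* lower semicontinuous. Let $p_1,\dots,p_{N_0}$ be the basis of $\mathcal N$ dual to $\phi$. A *spline with $K$ knots* is a function
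$$f=\sum_{k=1}^Ka_k\,\rho(\cdot-x_k)+p,\qquad a_k\neq0,\quad x_k\text{ distinct},\quad p\in\mathcal N .$$

Fix $M\ge\max(N_0,1)$ and put $r=M-N_0$. A weak\*-continuous measurement operator is an element $\nu\in E^M$. We identify it with the pair $(\Phi,A)$ in
$$\nu(f)=\int\Phi\,d\mathrm Lf+A\phi(f),\qquad \Phi\in C_0(\mathbb R^d;\mathbb R^M),\quad A\in\mathbb R^{M\times N_0}.$$
Call $\nu$ *admissible* if it is injective on $\mathcal N$, that is, if $A$ is injective. These are exactly the operators allowed in [1]. For $C\subset\mathbb R^M$, consider
$$\mathsf P(\nu,C):\qquad \text{minimize } R(f)\ \text{ subject to }\ \nu(f)\in C .$$
Its value is $\beta(\nu,C)$. For $C=\{y\}$ we write $\mathsf P(\nu,y)$.

**Representer theorems.** The main theorem of [1], which extends [2], treats admissible $\nu$ and feasible compact convex $C$. The solution set is then the weak\*-closed convex hull of its extreme points, and these are splines with $K\le M$. For interpolation, [1, Theorem 2] gives $K\le M-N_0$. Flinth and Weiss [3] showed that, for any data term for which a solution exists, *some* solution has $K\le M-N_0$. Boyer et al. [4] and Bredies and Carioni [5] extended such statements to general regularizers. None of these results excludes non-spline solutions.

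**Uniqueness.** The authors of [1, §8] suspected that it is "much more difficult—if not impossible—to identify conditions that ensure unicity".

- Debarre, Denoyelle and Fageot [6] proved uniqueness for all data for $\mathrm L=\mathrm D^n$ on the circle with low-pass Fourier measurements.
- In other special models, uniqueness depends on the data and has been characterized [7, 8].
- Dual-certificate methods, such as [9], impose conditions on the individual solution.
- In finite dimensions, uniqueness for all data and almost every matrix is known for the lasso [10] and for polyhedral norms [11]. Geometrically, it is an instance of the theorem that almost all shadow boundaries of a convex body are sharp [12; 13, §2.3].

The arguments of [10, 11] take a union over finitely many faces, which is not available for a continuum of knots. I know of no earlier generic uniqueness theorem for the problem of [1] that holds simultaneously for all data.

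## 2. New results

Say that an admissible $\nu$ has the **strong representer property** if the following hold.

- **(R1)** For every set $C\subset\mathbb R^M$, every solution of $\mathsf P(\nu,C)$ is a spline with at most $M-N_0$ knots. If $C$ is convex, one set of at most $M-N_0$ points contains the knots of all solutions. The knot bound also holds for every minimizer of $F(\nu(f))+R(f)$, for any $F:\mathbb R^M\to\mathbb R\cup\{\infty\}$ for which the minimum is finite.
- **(R2)** $\mathsf P(\nu,y)$ has exactly one solution for every $y\in\nu(X)$. So does $\mathsf P(\nu,C)$ for every compact strictly convex $C$ with $0<\beta(\nu,C)<\infty$. So does the minimization of $|y-\nu(f)|^2+\lambda R(f)$, for all $y\in\mathbb R^M$ and $\lambda>0$.
- **(R3)** The solution of $\mathsf P(\nu,y)$ depends weak\*-continuously on $y\in\nu(X)$.

**Meaning of "almost every".** Let $Z$ be a separable Fréchet space. A *random series* in $Z^m$ is an almost surely convergent series
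$$\theta=\theta^0+\sum_j\zeta_je_j .$$
Here $\theta^0\in Z^m$ is arbitrary, the sequence $(e_j)$ has dense span in $Z$, and the $\zeta_j$ are independent random vectors in $\mathbb R^m$ with Lebesgue densities. A property holds for **almost every** $\theta\in Z^m$ if it holds on a dense $G_\delta$ set *and* holds almost surely for every random series.

For a Banach space $Z$, this covers $m$ independent Gaussian elements with arbitrary means and a common nondegenerate covariance [15, Chapter 3]. In particular, it covers arbitrarily small Gaussian perturbations of any prescribed operator.

**Theorem 1 (almost every operator).**

(a) Almost every $\nu\in E^M$ is admissible, maps onto $\mathbb R^M$, and has the strong representer property.

(b) Fix any nonempty compact convex $C\subset\mathbb R^M$. For almost every $\nu$, either $\beta(\nu,C)=0$ or $\mathsf P(\nu,C)$ has exactly one solution.

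No smoothness of $\rho$ or $\nu$ is assumed.

**Theorem 2 (every operator, generic weight).** Let $\nu$ be any admissible operator. For all $v$ in a dense $G_\delta$ subset of $C_0(\mathbb R^d)$, statements (R1)–(R3) hold with $R$ replaced by $R_v(f)=\int e^{v}\,d|\mathrm Lf|$.

For the next theorem, assume that Schwartz functions, acting by integration, belong to $E$, as in the construction of [14].

**Theorem 3 (structured measurements).** For $\theta\in\mathcal S(\mathbb R^d)$, define $\nu_\theta$ in one of the following two ways.

(a) *Generalized sampling:* $\nu_\theta=(\theta(\cdot-t_m))_{m\le M}$, for any fixed distinct points $t_m\in\mathbb R^d$.

(b) *Windowed Fourier sampling:* $\nu_\theta=(\theta\psi_m)_{m\le M}$, for any fixed linearly independent real trigonometric polynomials $\psi_m$ with frequencies in $\mathbb R^d$.

In either case, if $\nu_\theta$ is admissible for at least one $\theta$, then it has the strong representer property for almost every $\theta$.

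(c) Let $d=1$ and $\mathrm L=\mathrm D^n$ with $n\geq1$. Suppose that $\nu_1,\dots,\nu_M\in\mathcal S(\mathbb R)$ and that every nontrivial linear combination of them has at most $M-1$ real zeros. Then $\nu$ has the strong representer property. This applies to samples of a Gaussian blur at any $M$ distinct points.

**Theorem 4 (sharpness).** Let $M>N_0$.

(a) For a dense set of admissible $\nu\in E^M$, the problem $\mathsf P(\nu,y)$ has a non-spline solution for every $y\notin\nu(\mathcal N)$.

(b) For all $\nu$ in a dense $G_\delta$ subset of $E^M$, the unique solution of $\mathsf P(\nu,y)$ has exactly $M-N_0$ knots for all $y$ in an open set of full Lebesgue measure.

Thus "almost every" in Theorem 1(a) cannot be replaced by "every", or even by "on some nonempty open set". The knot bound cannot be lowered for any $\mathrm L$.

## 3. Preliminaries

The arguments in this section are standard, and Lemma 5 is essentially in [1, 2, 3]. For admissible $\nu$, injectivity of $A$ gives
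$$\|f\|\le c\,\big(R(f)+|\nu(f)|\big),\tag{1}$$
with $c$ locally uniform in $\nu$. By weak\* compactness, $\mathsf P(\nu,C)$ has a solution whenever $C$ is compact and feasible. The penalized least-squares problem has a solution for the same reason.

Bounded sets of $X$ are weak\* metrizable. Also, $\nu_n(f_n)\to\nu(f)$ whenever $\nu_n\to\nu$ in norm and $f_n\to f$ weak\*.

**Lemma 5.** Let $\nu$ be admissible and $y\in\nu(X)$. Every extreme point $f$ of the solution set of $\mathsf P(\nu,y)$ is a spline with at most $r$ knots.

*Proof.* Put $w=\mathrm Lf$. If the support of $w$ has more than $r$ points, there are disjoint balls $B_0,\dots,B_r$ with $|w|(B_i)>0$. Since $\mathbb R^M/\operatorname{ran}A$ has dimension $r$, there are $(c_i)\ne0$ and $b$ with $\sum_ic_i\int_{B_i}\Phi\,dw+Ab=0$.

Define $h\ne0$ by $\mathrm Lh=\sum_ic_i\,w|_{B_i}$ and $\phi(h)=b$. Then $\nu(h)=0$, and for small $|t|$,
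$$R(f+th)=R(f)+t\sum_ic_i\,|w|(B_i).$$
By minimality the last sum is zero. Hence $f\pm th$ are both solutions, and $f$ is not extreme. ∎

Call an admissible $\nu$ **regular** if $\mathsf P(\nu,y)$ has exactly one solution for every $y\in\nu(X)$.

**Lemma 6.** Suppose that $\nu$ is admissible but not regular. Then there are $u\in\mathbb R^M\setminus\{0\}$ and a spline $h$ with at least one knot such that, with $\eta=u\cdot\Phi$,
$$\nu(h)=0,\qquad A^Tu=0,\qquad |\eta|\le1,\qquad |\eta|=1\text{ at every knot of }h.$$

*Proof.* For some $y$, the weak\*-compact convex solution set is not a singleton. By the Krein–Milman theorem it has two distinct extreme points $f_1,f_2$. These are splines by Lemma 5.

The function $\beta(\nu,\cdot)$ is a seminorm on $\nu(X)$. The Hahn–Banach theorem gives $u$ with $u\cdot y=\beta(\nu,y)$ and $|u\cdot\nu(f)|\le R(f)$ for all $f$. By (H), $A^Tu=0$ and $|\eta|\le1$. Since $\int\eta\,d\mathrm Lf_i=\|\mathrm Lf_i\|_{\mathcal M}$, we have $|\eta|=1$ at the knots of $f_1$ and $f_2$.

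Take $h=f_1-f_2$. Admissibility gives $h\notin\mathcal N$. So $h$ has a knot, and therefore $u\neq0$. ∎

Let $\mathcal O\subset E^M$ be the open set of admissible operators that map onto $\mathbb R^M$. An admissible operator that is not onto can be replaced by a maximal linearly independent subfamily of its components. This does not change the interpolation problems.

**Lemma 7.** The value $\beta(\nu,C)$ is locally Lipschitz in $\nu\in\mathcal O$ and in the nonempty compact set $C$, for the Hausdorff distance $d_H$. If $\nu_n\to\nu\in\mathcal O$, $C_n\to C$, and $f_n$ solves $\mathsf P(\nu_n,C_n)$, then a subsequence of $(f_n)$ converges weak\* to a solution of $\mathsf P(\nu,C)$.

*Proof.* Let $T$ be a linear right inverse of $\nu_0\in\mathcal O$. For $\nu$ near $\nu_0$, the right inverses $T_\nu=T(\nu T)^{-1}$ are uniformly bounded. Hence $\beta$ is locally bounded, and by (1) so are the solutions.

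Let $f$ solve $\mathsf P(\nu,C)$, and choose $z'\in C'$ with $|z'-\nu(f)|\le d_H(C,C')$. Then $f+T_{\nu'}(z'-\nu'(f))$ is feasible for $\mathsf P(\nu',C')$. Locally, this gives
$$\beta(\nu',C')\le\beta(\nu,C)+c'\big(\|\nu-\nu'\|+d_H(C,C')\big),$$
and the first assertion follows by symmetry. The second follows from weak\* compactness, continuity of $\beta$, and lower semicontinuity of $R$. ∎

**Lemma 8.** Every regular operator has the strong representer property. The regular operators in $\mathcal O$ form a $G_\delta$ set $\mathcal G\subset E^M$.

*Proof.* Any minimizer $f$ in (R1) solves $\mathsf P(\nu,\nu(f))$. It is the only solution of that problem, so Lemma 5 applies to it.

If $C$ is convex, the average of finitely many solutions is a solution with the same value of $R$. There is therefore no cancellation at any knot, and the knot set of the average is the union of the knot sets. Every such finite union has at most $r$ points, which completes (R1).

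For (R2), it suffices to show that all solutions have the same image under $\nu$. For least squares, this follows from strict convexity of the data term. If $C$ is strictly convex and two solutions have different images, their midpoint $f$ has $\nu(f)\in\operatorname{int}C$. Then $(1-\varepsilon)f$ is feasible for small $\varepsilon>0$ and has smaller cost, a contradiction.

Statement (R3) follows from Lemma 7 and uniqueness.

Finally, let $(e_j)$ have dense span in $E$. By scaling, $\mathcal O\setminus\mathcal G$ is the union over $j,l\geq1$ of the sets
$$\{\nu\in\mathcal O:\ \text{for some }|y|\le1,\ \mathsf P(\nu,y)\text{ has solutions with }e_j(f_1-f_2)\ge1/l\}.$$
Each of these is closed in $\mathcal O$ by Lemma 7. ∎

**Thin sets.** Fix a sequence $(e_j)$ with dense span in $Z$. Call an $F_\sigma$ set $B\subset Z^m$ *thin* if there is a finite nonempty index set $J$ such that, for every $\theta\in Z^m$,
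$$\Big\{(t_j)_{j\in J}\in(\mathbb R^m)^J:\ \theta+\sum_{j\in J}t_je_j\in B\Big\}\quad\text{is Lebesgue-null.}$$
A thin set has empty interior and is $F_\sigma$, so it is meagre. A random series built on $(e_j)$ avoids it almost surely, as one sees by conditioning on $(\zeta_j)_{j\notin J}$.

To prove an "almost every" statement, it therefore suffices to cover the exceptional set by countably many thin sets, for each choice of $(e_j)$.

## 4. Proof of Theorem 1

We use the following result of Ewald, Larman and Rogers [12]; see also [13, Theorem 2.3.1].

> **ELR theorem.** Let $\Gamma\subset\mathbb R^n$, $n\ge2$, be compact and convex. The set of unit vectors parallel to a nondegenerate segment in $\partial\Gamma$ has $\sigma$-finite $(n-2)$-dimensional Hausdorff measure. In particular, it is null in $S^{n-1}$.

If $\Gamma$ has empty interior, this is trivial.

The key observation is that, along rank-one perturbations of $\nu$, non-uniqueness produces boundary segments of *one fixed* convex set in $\mathbb R^{M+1}$. This set does not depend on the data. The argument works for any sublinear regularizer.

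**Theorem 9.** Let $E$ be any separable Banach space. Let $R:E'\to[0,\infty]$ be convex, positively homogeneous and weak\* lower semicontinuous, with $R(0)=0$. Then almost every $\nu\in E^M$ has the following property: for every $y\in\mathbb R^M$ with $0<\beta(\nu,y)<\infty$, the problem $\mathsf P(\nu,y)$ has at most one solution.

*Proof.* Let $(e_j)$ have dense span in $E$. The sets $W_n=\{f:R(f)\le1,\ \|f\|\le n\}$ are convex and weak\* sequentially compact. Let $B_{n,j,l}$ be the set of $\nu$ for which there are $f_1,f_2\in W_n$ and a unit vector $u\in\mathbb R^M$ with
$$\nu(f_1)=\nu(f_2),\qquad e_j(f_1-f_2)\ge1/l,\qquad u\cdot\nu(f)\le u\cdot\nu(f_1)\ \ \text{for all }f\in W_n.\tag{2}$$
Passing to subsequences of $f_1$, $f_2$ and $u$ shows that $B_{n,j,l}$ is closed.

*These sets cover the exceptional operators.* Suppose that $\mathsf P(\nu,y)$ has solutions $f_1\ne f_2$ and a positive finite value. Rescale $y$ so that the value is $1$, and choose $n$ with $f_1,f_2\in W_n$.

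The point $y$ is not interior to $\nu(W_n)$. Otherwise $(1+\varepsilon)y\in\nu(W_n)$ for some $\varepsilon>0$, and the value would be at most $1/(1+\varepsilon)$. So $\nu(W_n)$ has a supporting hyperplane at $y$, which gives $u$. The $e_j$ separate the points of $E'$. After exchanging $f_1$ and $f_2$ if necessary, (2) holds for some $j$ and $l$.

*Each $B_{n,j,l}$ is thin.* Fix any $\nu\in E^M$. For $t\in\mathbb R^M$, put $\nu^t(f)=\nu(f)+e_j(f)\,t$. The set
$$\Gamma=\{(\nu(f),e_j(f)):f\in W_n\}\subset\mathbb R^{M+1}$$
is compact, convex, and independent of $t$.

Suppose that $\nu^t\in B_{n,j,l}$, with witnesses $f_1,f_2,u$. Put $q_i=(\nu(f_i),e_j(f_i))\in\Gamma$. The first two conditions in (2) give
$$q_1-q_2=e_j(f_1-f_2)\,(-t,1)\ne0 .$$
By the first and third conditions, both $q_1$ and $q_2$ maximize the nonzero linear form $(z,s)\mapsto u\cdot z+(u\cdot t)s$ on $\Gamma$. Hence $\partial\Gamma$ contains a segment with direction $(-t,1)$.

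The map $t\mapsto(-t,1)/|(-t,1)|$ is a diffeomorphism from $\mathbb R^M$ onto an open hemisphere. By the ELR theorem, the set of such $t$ is Lebesgue-null. ∎

Theorem 9 also applies, for example, to the Rudin–Osher–Fatemi total variation on $L^2(\Omega)$, which lies outside the framework of [1].

**Proof of Theorem 1(a).** If $\nu$ is not admissible, it lies in one of the closed sets
$$\{\nu:\ \nu(p)=0\text{ for some }p\in\mathcal N\text{ with }\|p\|\le1,\ e_j(p)\ge1/l\}.$$
If $\nu+te_j$ lies in this set, then $-t\in\nu(\{p\in\mathcal N:e_j(p)=1\})$. This is an affine subspace of dimension at most $N_0-1<M$. So these sets are thin.

If $\nu$ is not onto, take a unit vector $u$ with $u\cdot\nu=0$. Since $X$ is infinite-dimensional, there is a nonzero $f\in W_1\cap\ker\nu$. Using $\pm f$ in (2), we see that $\nu$ lies in some $B_{1,j,l}$.

Hence almost every $\nu$ lies in $\mathcal O$ and satisfies the conclusion of Theorem 9. When $\beta(\nu,y)=0$, the solution lies in $\mathcal N$ and is unique by admissibility. So almost every $\nu$ is regular, and Lemma 8 applies. ∎

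**Proof of Theorem 1(b).** We use the classical principle that differentiability of a value function forces uniqueness.

Suppose that $\nu\in\mathcal O$, that $\beta(\nu,C)>0$, and that $f_1\ne f_2$ are solutions. They are linearly independent. Indeed, since $R(f_1)=R(f_2)>0$, dependence would force $f_2=-f_1$. Then $0\in C$, and the value would be $0$.

Therefore $\nu$ lies in one of the sets $B'_{j,k,l}$, defined as the set of $\nu\in\mathcal O$ with $\beta(\nu,C)\ge1/l$ that have solutions satisfying
$$|e_j(f_1)e_k(f_2)-e_k(f_1)e_j(f_2)|\ge1/l.\tag{3}$$
By Lemma 7, these sets are closed in $\mathcal O$, hence $F_\sigma$ in $E^M$. We show that they are thin.

Fix $\nu^0\in E^M$. The function $b(s,t)=\beta(\nu^0+se_j+te_k,C)$ is locally Lipschitz on the open subset of $\mathbb R^{2M}$ where the operator lies in $\mathcal O$. By Rademacher's theorem, it suffices to show that $b$ is not differentiable at any $(s,t)$ for which $\nu=\nu^0+se_j+te_k\in B'_{j,k,l}$.

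Suppose it is differentiable at such a point, and put
$$V_i=\{(\sigma,\tau)\in\mathbb R^{2M}:\ e_j(f_i)\sigma+e_k(f_i)\tau=0\},\qquad i=1,2 .$$
Moving $(s,t)$ along $V_i$ keeps $f_i$ feasible. So $b$ has a local maximum at $(s,t)$ along $V_i$, and its derivative vanishes on $V_i$. By (3), $V_1+V_2=\mathbb R^{2M}$. Hence the derivative is zero.

Now choose $(\sigma,\tau)$ with $e_j(f_1)\sigma+e_k(f_1)\tau=\nu(f_1)$. Then $f_1/(1+\varepsilon)$ is feasible at $(s,t)+\varepsilon(\sigma,\tau)$. The derivative in this direction is therefore at most $-b(s,t)<0$, a contradiction. ∎

## 5. Proof of Theorem 2

For $\nu=(\Phi,A)\in\mathcal O$, choose a linear surjection $\pi:\mathbb R^M\to\mathbb R^r$ with kernel $\operatorname{ran}A$, and put $\Psi=\pi\Phi$. Then $\pi\nu(f)=\int\Psi\,d\mathrm Lf$, and the values of $\Psi$ span $\mathbb R^r$. Call $\nu$ *polytopal* if there is a finite set $\Lambda\subset\mathbb R^d$ with
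$$\Psi(\mathbb R^d)\subset\operatorname{conv}(\pm\Psi(\Lambda)).$$

**Lemma 10.** Let $\nu=(\Phi,A)\in\mathcal O$, $r\ge1$ and $\varepsilon>0$. There is a continuous $\mu:\mathbb R^d\to[1,1+3\varepsilon]$, equal to $1$ outside a compact set, such that $(\mu\Phi,A)$ lies in $\mathcal G$ and is polytopal.

*Proof.* The closed convex hull of $\pm\Psi(\mathbb R^d)$ is compact and has $0$ in its interior. So there are distinct points $x_1,\dots,x_N$ with
$$\Psi(\mathbb R^d)\subset(1+\varepsilon)\operatorname{conv}\{\pm\Psi(x_i)\}.$$

For each $J\subset\{1,\dots,N\}$ such that $(\Psi(x_i))_{i\in J}$ is linearly dependent, fix a nontrivial relation $\sum_{i\in J}c_i^J\Psi(x_i)=0$. Choose $\lambda_i\in(1+2\varepsilon,1+3\varepsilon)$ such that
$$\sum_{i\in J}c_i^Js_i/\lambda_i\ne0\quad\text{for all such }J\text{ and all signs }s_i=\pm1.\tag{4}$$
This only requires the vector $(1/\lambda_i)$ to avoid finitely many hyperplanes.

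Let $Q=\operatorname{conv}\{\pm\lambda_i\Psi(x_i)\}$, let $\|\cdot\|_Q$ be the norm with unit ball $Q$, and put $q(x)=\|\Psi(x)\|_Q$. Then $q$ is continuous and
$$q\le(1+\varepsilon)/(1+2\varepsilon)<1.$$
Let $I=\{i:\lambda_iq(x_i)=1\}$. The points $\pm\lambda_i\Psi(x_i)$ with $i\in I$ include all vertices of $Q$.

Around the points $x_i$, $i\in I$, take disjoint closed balls on which $q>1/(1+3\varepsilon)$. Let $\chi_i:\mathbb R^d\to[0,1]$ be continuous, supported in the $i$th ball, and equal to $1$ exactly at $x_i$. Put
$$\mu=1+\sum_{i\in I}\chi_i\,(1/q-1),$$
where each summand is taken to be zero outside its ball.

Then $1\le\mu\le1+3\varepsilon$, and $\mu(x_i)=\lambda_i$ for $i\in I$. Moreover $\|\mu\Psi\|_Q=\mu q\le1$, with equality exactly on $\Lambda=\{x_i:i\in I\}$. Thus $(\mu\Phi,A)$ is polytopal. It lies in $\mathcal O$ because multiplication by $\mu$ is a bijection of $\mathcal M(\mathbb R^d)$.

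Suppose it is not regular, and take $u$ and $h$ from Lemma 6. Since $A^Tu=0$, we have $\eta=\ell\cdot\mu\Psi$ for some $\ell\in\mathbb R^r$. The bound $|\eta|\le1$ on $\Lambda$ gives $|\ell\cdot z|\le1$ for $z\in Q$. Hence $|\eta|\le\mu q$.

The knots of $h$ are therefore points $x_i$, $i\in J$, for some nonempty $J\subset I$. At these points, $\ell\cdot\Psi(x_i)=s_i/\lambda_i$ with $s_i=\pm1$. Since $h$ has zero measurements, $(\Psi(x_i))_{i\in J}$ is linearly dependent. Applying $\ell$ to the relation $\sum_{i\in J}c_i^J\Psi(x_i)=0$ contradicts (4). ∎

**Proof of Theorem 2.** The map $(\mathrm Lf,\phi(f))\mapsto(e^v\mathrm Lf,\phi(f))$ defines a linear weak\* homeomorphism of $X$ that preserves splines and their knots. It turns the weighted problems for $\nu=(\Phi,A)$ into the unweighted problems for $\nu_v=(e^{-v}\Phi,A)$. By Lemma 8, it suffices to show that $\nu_v$ is regular for a dense $G_\delta$ set of $v$.

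The linear relations among the components of $\nu_v$ do not depend on $v$. After dropping redundant components, we may assume that $\nu_v\in\mathcal O$ for all $v$. If now $r=0$, then $A$ is invertible and every $\nu_v$ is regular.

Otherwise, $\{v:\nu_v\in\mathcal G\}$ is a $G_\delta$ set, because $v\mapsto\nu_v$ is continuous. To see that it is dense, apply Lemma 10 to any $\nu_{v_0}$ and take $v=v_0-\log\mu$. ∎

## 6. Proof of Theorem 3

Rank-one perturbations destroy the structure in (a) and (b), so Section 4 does not apply. Instead, we show that non-uniqueness makes $0$ a critical value of a smooth function, and then use Sard's theorem as in the usual proof of parametric transversality.

**Proof of (a) and (b).** Let $(e_j)$ have dense span in $\mathcal S(\mathbb R^d)$.

*Step 1: admissibility.* The map $\theta\mapsto A_\theta=(\nu_\theta(p_1),\dots,\nu_\theta(p_{N_0}))$ is continuous, linear and of finite rank. Its range is therefore spanned by finitely many $A_{e_j}$, $j\in J$. By hypothesis, the range contains an injective matrix. So for every $\theta$, some maximal minor of $A_\theta+\sum_{j\in J}t_jA_{e_j}$ is a nonzero polynomial in $(t_j)$. The closed set of non-admissible $\theta$ is thus thin. (It is empty if $N_0=0$.)

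*Step 2: nondegeneracy.* Let $u\ne0$, and let $h$ be a spline with $\mathrm Lh\ne0$. We claim that the continuous functional $\theta\mapsto u\cdot\nu_\theta(h)$ is nonzero.

In case (a), it is integration against $\sum_mu_mh(\cdot+t_m)$. Applying $\mathrm L$ to this function gives $\big(\sum_mu_m\delta_{-t_m}\big)*\mathrm Lh$. The Fourier transform of this measure is a product of two nonzero real-analytic functions, so it is nonzero.

In case (b), it is integration against $\big(\sum_mu_m\psi_m\big)h$. The first factor is a nonzero real-analytic function, so it vanishes only on a null set. Since $h\ne0$, the claim follows.

Consequently, $u\cdot\nu_{e_j}(h)\ne0$ for some $j$.

*Step 3: a critical point.* Fix $k\ge1$ and $s\in\{\pm1\}^k$. For
$$\xi=(u,x,c,b)\in\mathbb R^M\times(\mathbb R^d)^k\times\mathbb R^k\times\mathbb R^{N_0},$$
put
$$h_\xi=\sum_{i=1}^kc_i\rho(\cdot-x_i)+\sum_nb_np_n,\qquad G_\theta(\xi)=u\cdot\nu_\theta(h_\xi)-\sum_is_ic_i,\qquad H_j(\xi)=u\cdot\nu_{e_j}(h_\xi).$$
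The functions $G_\theta$ and $H_j$ are $C^\infty$ in $\xi$, because the derivatives in $x$ fall on Schwartz functions. Both $G_\theta(\xi)$ and $\nabla G_\theta(\xi)$ are jointly continuous in $(\theta,\xi)$.

Suppose that $\nu_\theta$ is admissible but not regular. Take $u,h,\eta$ from Lemma 6, write $h=h_\xi$ with the $x_i$ its knots, and put $s_i=\eta(x_i)$. The function $\eta(x)=u\cdot\nu_\theta(\rho(\cdot-x))$ is smooth and has an extremum at each $x_i$, so $\nabla\eta(x_i)=0$. Since $A_\theta^Tu=0$, for this $u$ and all $(x',c',b')$ we have
$$G_\theta(u,x',c',b')=\sum_ic_i'\big(\eta(x_i')-s_i\big).$$
Hence $G_\theta$ and its derivatives in $x$, $c$ and $b$ vanish at $\xi$. Its derivative in $u$ is $\nu_\theta(h)=0$.

By Step 2, $\theta$ therefore lies in one of the countably many closed sets
$$B_{k,s,j,l}=\{\theta:\ \exists\,\xi\text{ with }|\xi|\le l,\ |H_j(\xi)|\ge1/l,\ G_\theta(\xi)=0,\ \nabla G_\theta(\xi)=0\}.$$

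*Step 4: these sets are thin.* Fix any $\theta$. Then $G_{\theta+te_j}=G_\theta+tH_j$ for $t\in\mathbb R$. On the open set $\{H_j\ne0\}$, define the smooth function $T=-G_\theta/H_j$. If $\theta+te_j\in B_{k,s,j,l}$ with witness $\xi$, then
$$T(\xi)=t,\qquad \nabla T(\xi)=-\frac{\nabla G_\theta(\xi)+t\nabla H_j(\xi)}{H_j(\xi)}=0 .$$
So $t$ is a critical value of $T$. By Sard's theorem, these values form a null set.

Thus $\nu_\theta$ is regular for almost every $\theta$, and Lemma 8 applies. ∎

**Proof of (c).** This is a counterpart on the line of the periodic theorem in [6]. It uses classical zero counting for Chebyshev systems [16].

Here $\mathcal N$ consists of the polynomials of degree less than $n$, and $r=M-n$. Let $U=\ker A^T$, and write $\eta_u=u\cdot\Phi$. For $u\in U\setminus\{0\}$, the Schwartz function $\sum_mu_m\nu_m$ has $n$ vanishing moments. It is therefore $(-\mathrm D)^n$ of a Schwartz function. By integration by parts and (H), that function is $\eta_u$.

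If a Schwartz function has at least $k\geq0$ zeros, then its derivative has at least $k+1$ zeros, by Rolle's theorem and decay at $\pm\infty$. Since $\eta_u^{(n)}$ has at most $M-1$ zeros,
$$\eta_u\text{ has at most }r-1\text{ zeros},\qquad \eta_u'\text{ has at most }r\text{ zeros}.\tag{5}$$
When $r=0$, this means that no such $u$ exists.

By (5), for any $r$ distinct points $x_i$, the map $u\mapsto(\eta_u(x_i))_i$ is injective from $U$ to $\mathbb R^r$. Since $\dim U\ge r$, it is bijective. In particular $\dim U=r$, so $\nu$ is admissible.

Suppose that $\nu$ is not regular, and take $h$ from Lemma 6, with $\mathrm Lh=\sum_{i\le k}c_i\delta_{x_i}\ne0$. The knots are zeros of $\eta'$, so $k\le r$ by (5). But $\sum_ic_i\eta_u(x_i)=u\cdot\nu(h)=0$ for all $u\in U$. The bijectivity just proved forces $c=0$, a contradiction.

Finally, a nontrivial combination of $M$ distinct translates of a Gaussian is a positive function times a nontrivial combination of $M$ distinct real exponentials. It therefore has at most $M-1$ zeros. ∎

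## 7. Proof of Theorem 4

By Theorem 1, $\mathcal O$ is dense in $E^M$. By Lemma 10, the polytopal elements of $\mathcal G$ are dense as well.

If $\nu$ is polytopal, with finite set $\Lambda$, then every $\mathsf P(\nu,y)$ has a solution with knots in $\Lambda$. Indeed, for any solution $f$,
$$\pi y=\int\Psi\,d\mathrm Lf\in R(f)\operatorname{conv}(\pm\Psi(\Lambda)).$$
So $\pi y=\int\Psi\,dw$ for a measure $w$ on $\Lambda$ with $\|w\|_{\mathcal M}\le R(f)$. The null-space component can then be chosen to match $y$.

**(a)** Let $(\Phi,A)$ be polytopal. Take $\delta$ so small that the balls $B(x,2\delta)$, $x\in\Lambda$, are disjoint. Choose a continuous map $\kappa:\mathbb R^d\to\mathbb R^d$ that is the identity outside these balls, maps each ball into itself, and equals $x$ on $B(x,\delta)$.

As $\delta\to0$, $\Phi\circ\kappa\to\Phi$ uniformly. The operator $\nu'=(\Phi\circ\kappa,A)$ lies in $\mathcal O$ and is polytopal with the same $\Lambda$.

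For $y\notin\nu'(\mathcal N)$, take a solution with knots in $\Lambda$. It has at least one knot. Replace each $\delta_x$ in $\mathrm Lf$ by a smooth probability density supported in $B(x,\delta)$, and keep $\phi(f)$ fixed. Neither the measurements nor the cost change. The new solution has $\mathrm Lf\in C_c^\infty\setminus\{0\}$, so it is not a spline.

**(b)** For $\nu\in\mathcal G$, let $K(\nu,y)\le r$ be the number of knots of the solution of $\mathsf P(\nu,y)$. By Lemma 7, this solution is weak\*-continuous on $\mathcal G\times\mathbb R^M$. Testing $\mathrm Lf$ against disjoint bumps at its knots shows that $K$ is lower semicontinuous. Hence $\{K=r\}$ is open in $\mathcal G\times\mathbb R^M$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^M$, and put $g(\nu)=\gamma\{y:K(\nu,y)=r\}$. By Fatou's lemma, $g$ is lower semicontinuous on $\mathcal G$.

If $\nu\in\mathcal G$ is polytopal, then $K(\nu,y)<r$ forces $\pi y$ into the span of fewer than $r$ vectors of $\Psi(\Lambda)$. Such $y$ lie in finitely many proper subspaces, so $g(\nu)=1$. Therefore
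$$\{g=1\}=\bigcap_{l\ge1}\{g>1-1/l\}$$
is a $G_\delta$ subset of $\mathcal G$ that is dense in $E^M$. Since $\mathcal G$ is itself a $G_\delta$ set, this proves (b). ∎

## 8. Scope

Theorem 2 is a Baire-category statement; I do not claim a probabilistic version of it. Theorem 3(a) does not decide any one prescribed aperture, such as the Gaussian in dimension $d\ge2$. All uniqueness statements concern the minimizer. They do not assert that a given spline is recovered from its own measurements.
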